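\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\newcommand{\Ol}{\mathcal O}
\newcommand{\proj}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\f}{\varphi}
\DeclareMathOperator{\pic}{Pic}
\DeclareMathOperator{\cycl}{N_1}
\newcommand{\cone}{\overline{\mathrm{NE}}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title[Rationally cubic connected manifolds]{Rationally cubic connected manifolds\\ not covered by lines: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of a theorem of Occhetta and Paterno: a polarized manifold which is connected by rational cubics and is not covered by lines is the blow-up, along disjoint smooth centers, of such a manifold of Picard number one. The proof rests on one relation among divisors on the family of cubics through a point. It treats all Picard numbers at once and does not use Miyaoka's characterization of quadrics. For surfaces one clause of the original statement needs a correction, which we supply.
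\end{abstract}

\section{Introduction}

Let $X$ be a complex projective manifold of dimension $n\ge2$ and let $H$ be an ample line bundle on it. We call an irreducible rational curve a \emph{line}, a \emph{conic} or a \emph{cubic} if its $H$-degree is $1$, $2$ or $3$. The pair $(X,H)$ is \emph{rationally cubic connected} (RCC) with respect to a family $V$ of cubics if two general points of $X$ lie on a member of $V$. Occhetta and Paterno introduced these manifolds following the work of Ionescu and Russo on conics \cite{IR}. Those covered by lines are studied in \cite{OP1}. The others are described by the main theorem of \cite{OP2}, which we prove again here.

\begin{theorem}\label{main}
Let $(X,H)$ be RCC with respect to $V$ and not covered by lines. If $n=2$, assume that the general curve of $V$ is smooth. Then $X$ is the blow-up $\f:X\to X'$ of a projective manifold of Picard number one along pairwise disjoint smooth centers $T_i$, with exceptional divisors $E_i$, and:
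\begin{enumerate}
\item $H\simeq\f^*H'-\sum E_i$, where $H'$ is ample and $(X',H')$ is not covered by lines;
\item $(X',H')$ is RCC with respect to the family $V'$ of deformations of the image of a general curve of $V$;
\item either $(X',H')\simeq(\proj^n,\Ol(3))$, or $\pic(X')=\langle H'\rangle$, $-K_{X'}=\frac{n+1}3H'$ and $\dim T_i<\frac{n+1}3$ for all $i$.
\end{enumerate}
If $n=2$ and the general curve of $V$ is singular, the same holds with $V'$ replaced by the family of ordinary lines in $X'=\proj^2$.
\end{theorem}

For $n\ge3$ this is exactly \cite[Theorem 1.1]{OP2}. That statement makes no distinction for $n=2$, but (2) can then fail: see Example (\ref{cubic}).

The proof in \cite{OP2}, the only earlier one we know, sorts the divisors swept out by lines into three kinds. It settles Picard number two by a case analysis, and then reaches the general case through adjunction theory and successive blow-downs. One of its cases is closed by Miyaoka's characterization of quadrics \cite[Theorem 0.1]{Mi}, in whose proof Dedieu and H\"oring later found a gap \cite{DH}. Their theorem assumes a degree bound for \emph{all} rational curves, which is not available here.

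Our argument is as follows. A cubic through a general point can only break into a conic and a line. Let $\ell_i$ be the numerical classes of these lines. Comparing degrees on the universal family produces effective $\mathbb Q$-divisors $G_i$, swept out by the lines, such that
$$\gamma+\sum (G_i\cdot\gamma)\,\ell_i\in\R V\qquad\text{for every }\gamma\in\cycl(X).$$
If the $G_i$ are disjoint, taking $\gamma=\ell_i$ shows that they can be blown down, and taking $\gamma=V$ shows that they miss the general cubic. This gives the theorem. The relation is proved in Section \ref{secprel}, where it also settles the case of surfaces. In Section \ref{secdiv} a short computation proves disjointness except in one numerical situation. That situation is the one for which \cite{OP2} quotes \cite{Mi}, and we exclude it directly in Section \ref{secdisj}.

From \cite{OP2} we borrow the idea of contracting the divisors swept out by the lines, the inequality (\ref{sum}), and the dimension counts that identify the contraction and bound its centers. No result of \cite{OP1} or \cite{OP2} is assumed. Formula (\ref{pull}) is a divisor relation of the type found by Lee and Pandharipande \cite{LP}. The method of pairing a multivalued vector field with $1$-forms along minimal rational curves, used in Section \ref{secdisj}, is taken from Hwang \cite[\S2]{Hw2}, who builds on work with Mok \cite{HM}.

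\section{Background material}

\subsection{Families of rational curves}

Our terminology is that of \cite{Ko}. A family of curves and its class in $\cycl(X)$ are denoted by the same letter, and proportionality of curves is always numerical. Bundles on a rational curve are understood on its normalization. We often use that two subvarieties of $X$ which meet, and whose dimensions add up to more than $n$, have a curve in common.

Throughout, $(X,H)$ is not covered by lines. Call a point \emph{good} if it lies on no line and all rational curves of degree at most three through it are free. A general point is good. The following facts are standard \cite[II.3, II.4.19, IV.2.6]{Ko}.

\begin{lemma}\label{basic}
\begin{enumerate}
\item[(a)] Let $c$ be the class of a conic through a good point $y$. The conics of class $c$ through $y$ form a proper family, whose evaluation map is finite over $X\setminus\{y\}$. Their union has pure dimension $-K_X\cdot c-1$ and contains only curves proportional to $c$.
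\item[(b)] Every point of a line of class $\ell$ lies on a subvariety of dimension at least $-K_X\cdot\ell$ which contains only curves proportional to $\ell$.
\item[(c)] A general member of a dominating family is free, avoids any given subset of codimension two, and meets any given reduced divisor transversally.
\end{enumerate}
\end{lemma}

Part (b) is the Ionescu--Wi\'sniewski inequality for a non-covering family of lines. The next statement, also standard \cite[IV.2.9]{Ko}, \cite{Hw1}, is needed only in Section \ref{secdisj}.

\begin{lemma}\label{standard}
Let $W$ be a dominating family of conics with $-K_X\cdot W=n$. For general $C\in W$ we have $T_X|_C\simeq\Ol(2)\oplus\Ol(1)^{n-2}\oplus\Ol$, so $\Omega_X|_C$ has a nowhere vanishing section $\lambda_C$, unique up to a scalar. Let $y$ be a general point and $W_y$ an irreducible component of the subfamily through $y$.
\begin{enumerate}
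\item[(a)] The tangent directions at $y$ of the curves of $W_y$ sweep out a hypersurface in $\proj(T_yX)$. Its tangent hyperplane at the direction of a general $C$ is $\ker\lambda_C(y)$.
\item[(b)] The curves of $W_y$ sweep out a prime divisor $D_y$. Its tangent space at a general point $q$ of a general $C$ is $\ker\lambda_C(q)$.
\end{enumerate}
\end{lemma}

\subsection{Contractions and projective spaces}

Besides the Contraction Theorem \cite[Theorem 3.7]{KM}, we use two results.

\begin{theorem}[{\cite[Theorem 4.1 (iii)]{AW}}]\label{blowup}
Let $\f:X\to Y$ be a birational extremal contraction of a smooth variety. Suppose that $K_X+rH$ is trivial on the contracted curves, with $H$ $\f$-ample, and that all nontrivial fibers have dimension $r$. Then $Y$ is smooth and $\f$ is the blow-up of a smooth subvariety of codimension $r+1$. The statement is local on $Y$.
\end{theorem}

\begin{theorem}\label{pn}
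Let $Y\not\simeq\proj^n$ be a Fano manifold of dimension $n$. Then $-K_Y$ is not divisible by $n+1$ in $\pic(Y)$ \cite{KO}, and $Y$ has a dominating family of rational curves of anticanonical degree at most $n$ \cite{CMS,Ke}.
\end{theorem}

\section{Preliminaries}\label{secprel}

\subsection{The cubics through a point}

From now on $(X,H)$ is RCC with respect to $V$, and $x\in X$ is a fixed general point. Choose an irreducible component of the family of curves of $V$ through $x$ which sweeps out a dense subset of $X$. Take its closure in the space of stable maps of genus zero with one marked point sent to $x$ \cite{FP}, and let $M$ be the normalization. Since $x$ is general, $\dim M=-K_X\cdot V-2$, and a general member of $M$ is smooth at $x$, hence determined by its image.

No line passes through $x$. So the marked point never lies on a contracted component, since that would force degree at least four. Every member of $M$ is therefore either a cubic, or a conic which carries the marked point and has a line attached at one node. Such maps have no automorphisms. We obtain a universal family $p:U\to M$, a section $\sigma\subset U$, and a surjective evaluation map $f:U\to X$ with $f(\sigma)=x$.

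Near a node, $U$ has an equation $uv=g$, with $g$ a nonzero function on $M$. Hence $U$ is a normal variety, the reducible fibers lie over the divisor $\Delta=\{g=0\}$, and their lines form a Cartier divisor $L=\{u=0\}$. It has degree $1$ on the conics and $-1$ on the lines. Write $L=\sum L_i$ according to the distinct numerical classes $\ell_i$ of the lines. The $L_i$ are disjoint from one another and from $\sigma$. Let $\psi$ be the conormal bundle of $\sigma$, viewed on $M$, and put
$$A=\sigma+p^*\psi,\qquad c_i=V-\ell_i,\qquad m_i=-K_X\cdot\ell_i .$$

\begin{lemma}\label{formulas}
For every divisor $D$ on $X$,
\begin{align}
f^*D&\sim(D\cdot V)A-\sum(D\cdot\ell_i)L_i,\label{pull}\\
-K_{U/M}&\sim\sigma+A-L.\label{can}
\end{align}
Moreover $\psi$ is nef, and it is positive on every curve not contained in $\Delta$.
\end{lemma}

\begin{proof}
In each formula the two sides have the same degree on every component of every fiber, so their difference comes from $M$. They also agree on $\sigma$, so the difference is trivial.

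Pull the family back to the normalization of a curve $B\subset M$, and let $S$ be a resolution of the component containing $\sigma$. On $S$ the class $f^*H$ is nef, nonzero and orthogonal to $\sigma$. The Hodge index theorem gives $\psi\cdot B=-\sigma^2\ge0$. If $B\not\subset\Delta$, then $f(S)$ is a surface, so $(f^*H)^2>0$ and the inequality is strict.
\end{proof}

Let $\Gamma\subset U$ be a curve contracted by $f$ to a point which is not $x$ and lies on no line. It misses $\sigma$ and $L$, so $0=f^*H\cdot\Gamma=3\psi\cdot p_*\Gamma$, and therefore $p(\Gamma)\subset\Delta$. It follows that $f$ is generically finite. In particular $\dim M=n-1$, that is,
$$-K_X\cdot V=n+1 .$$
Let $e$ be the degree of $f$, and set
$$G_i=\tfrac1e f_*L_i,\qquad I=\{\,i: G_i\ne0,\ \ell_i\notin\R V\,\}.$$

\begin{proposition}\label{key}
For every $\gamma\in\cycl(X)$,
\begin{equation}\label{rel}
\gamma+\sum_{i\in I}(G_i\cdot\gamma)\,\ell_i\in\R V .
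\end{equation}
In particular $V$ and the $\ell_i$, $i\in I$, span $\cycl(X)$.
\end{proposition}

\begin{proof}
If $D\cdot V=0$, pushing (\ref{pull}) forward gives $D\equiv-\sum_{i\in I}(D\cdot\ell_i)G_i$. So every such $D$ vanishes on the class in (\ref{rel}).
\end{proof}

Let $Q_i$ be the union of the conics of class $c_i$ through $x$. By Lemma (\ref{basic}) it has pure dimension $n-m_i$, and all its curves are proportional to $c_i$. Thus $m_i\le n-1$. If $i\in I$, then $Q_i\ne X$, so $m_i\ge1$. For $i\ne j$ the set $Q_i\cap Q_j$ contains $x$ but no curve, so
\begin{equation}\label{sum}
m_i+m_j\ge n .
\end{equation}

\subsection{RCC surfaces}

\begin{proposition}\label{surfaces}
Theorem (\ref{main}) holds for $n=2$.
\end{proposition}

\begin{proof}
Here $m_i=1$ for all $i\in I$, so $K_X+H$ vanishes on $V$ and on these $\ell_i$. By Proposition (\ref{key}), $X$ is a del Pezzo surface and $H=-K_X$. It is not $\proj^1\times\proj^1$, because it has a curve of odd degree. Hence it has a birational morphism $\f$ onto $\proj^2$. Any such $\f$ is a blow-up at distinct points, and $H=\f^*\Ol(3)-\sum E_i$. If the general curve of $V$ is smooth, then it has self-intersection one by adjunction, and we take for $\f$ the morphism defined by its linear system.
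\end{proof}

\section{Divisors of $V$-lines}\label{secdiv}

Assume from now on that $n\ge3$. For $i\in I$ let $E_i$ be the support of $G_i$. Following \cite{OP2}, we call it a \emph{divisor of $V$-lines}.

\begin{lemma}\label{vdiv}
Let $i\in I$.
\begin{enumerate}
\item[(a)] Each component of $E_i$ is a union of lines of class $\ell_i$ which meet $Q_i$.
\item[(b)] Each curve in $E_i$ has class $ac_i+b\ell_i$ with $a\ge0$.
\item[(c)] If $E_i$ meets no other divisor of $V$-lines, then $G_i\cdot\ell_i=-1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (a) holds by construction. For (b), lift the curve to a curve $\Gamma\subset L_i$. By (\ref{pull}) we have $f_*\Gamma\equiv(\psi\cdot p_*\Gamma)V-(L_i\cdot\Gamma)\ell_i$, and $\psi$ is nef. For (c), take $\gamma=\ell_i$ in (\ref{rel}).
\end{proof}

\begin{proposition}\label{contract}
Let $J\subset I$. Suppose that the $E_j$, $j\in J$, are pairwise disjoint, and that each $E_j$ has a component which is negative on $\ell_j$. Then the $E_j$ are irreducible, and they are the exceptional divisors of a blow-up $\f:X\to Y$ of a projective manifold along disjoint smooth centers $T_j$ of dimension $n-1-m_j$. The class $\ell_j$ is contracted, $E_j\cdot\ell_j=-1$, and $H+\sum_{j\in J}E_j$ is the pull-back of an ample divisor on $Y$.
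\end{proposition}

\begin{proof}
A component negative on $\ell_j$ contains all lines of that class, so it is the whole of $E_j$. Put $r_j=-E_j\cdot\ell_j>0$ and $N=H+\sum_{j\in J}E_j/r_j$. On curves not contained in $\bigcup_J E_j$ we have $N\ge H$. In particular $N\cdot c_j>0$, while $N\cdot\ell_j=0$. By Lemma (\ref{vdiv})(b), $N$ is nonnegative on the closed cone generated by the curves of $E_j$, and vanishes there only on $\R_+\ell_j$. So $N$ is nef, and it cuts out on $\cone(X)$ the face generated by the $\ell_j$. This face is $K_X$-negative. Its contraction $\f$ has exceptional locus $\bigcup_J E_j$, and the contracted curves in $E_j$ are those proportional to $\ell_j$.

Let $F$ be an irreducible component of a fiber contained in $E_j$. By Lemma (\ref{vdiv})(a), a general point of $F$ lies on a contracted line which meets $Q_j$, and this line lies in $F$. So $F\cap Q_j$ is nonempty. It contains no curve, hence $\dim F\le m_j$. Equality holds by Lemma (\ref{basic})(b).

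Now Theorem (\ref{blowup}) applies near $\f(E_j)$, with $r=m_j$. A line of a fiber $\proj^{m_j}$ has anticanonical degree $m_j$, so its class is $\ell_j$. Thus $r_j=1$, and the supporting divisor $N$ equals $H+\sum_J E_j$.
\end{proof}

\begin{proposition}\label{meet}
Let $i,j\in I$ be distinct, with $m_i\le m_j$, and suppose that $E_i$ meets $E_j$. Then $E_j$ is irreducible and disjoint from $Q_i$, and
$$m_i=1,\qquad V=\ell_j+2\ell_i,\qquad E_j\cdot\ell_i=1,\qquad E_j\cdot\ell_j=-1 .$$
\end{proposition}

\begin{proof}
By (\ref{sum}) we have $m_j\ge2$. Lemma (\ref{basic})(b), applied at a point of $E_i\cap E_j$, then gives a curve in $E_i$ proportional to $\ell_j$. So $\ell_j=ac_i+b\ell_i$ with $a\ge0$. Intersecting with $H$ and with $-K_X$ we find
$$b=1-2a,\qquad m_j-m_i=a(n+1-3m_i).$$
Here $a>0$, because $\ell_j\ne\ell_i$. If $m_j=m_i$, both equal $(n+1)/3$, which contradicts (\ref{sum}) as $n\ge3$. So $m_j>m_i$ and $n+1-3m_i>0$. By (\ref{sum}) again,
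$$a(n+1-3m_i)=m_j-m_i\ge n-2m_i\ge n+1-3m_i .$$
Hence $a\ge1$ and $b\le-1$, with equality only if $m_i=1$.

If $E_j$ met $Q_i$, then Lemma (\ref{basic})(b) and $m_j+\dim Q_i>n$ would give a curve proportional to both $\ell_j$ and $c_i$. This is impossible since $b\ne0$.

Let $E$ be a component of $E_j$ which meets $E_i$. It misses $Q_i$, so $E\cdot c_i=0$. It meets a line of class $\ell_i$ that meets $Q_i$, and it cannot contain that line, so $E\cdot\ell_i\ge1$. Therefore $E\cdot\ell_j=b\,(E\cdot\ell_i)\le-1$. Proposition (\ref{contract}), with $J=\{j\}$, gives $E=E_j$ and $E\cdot\ell_j=-1$. This forces $b=-1$, $E\cdot\ell_i=1$ and $m_i=1$. Finally $\ell_j=c_i-\ell_i=V-2\ell_i$.
\end{proof}

\section{Disjointness of the divisors of $V$-lines}\label{secdisj}

We now show that the situation of Proposition (\ref{meet}) does not occur. The first lemma is related to \cite[Proposition 13]{HM} and \cite[\S2]{Hw2}. In our case it has a direct proof.

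\begin{lemma}\label{span}
In the notation of Lemma (\ref{standard}), assume $D_y\cdot W>0$. Then no nonzero vector $w\in T_yX$ lies in $\ker\lambda_C(y)$ for general $C\in W_y$.
\end{lemma}

\begin{proof}
Otherwise the hypersurface of tangent directions is a cone with vertex $[w]$. It has dimension $n-2>0$, and its tangent hyperplane is constant along a general ruling. So a general $C\in W_y$ belongs to a complete curve in $W_y$ whose general members have the same kernel at $y$. Let $h:S\to X$ be the ruled surface over the normalization of this curve. Scale the $1$-forms on its general fibers so that they all take the value $\lambda_C(y)$ at $y$. They define a rational section $\lambda$ of $h^*\Omega_X$, regular outside finitely many fibers. In fact $\lambda$ is regular everywhere: its leading term along a polar fiber would be a nonzero section of $\Omega_X$ on a free curve, vanishing at $y$, and there is no such section.

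Since $D_y\cdot W>0$, a general $C'\in W$ meets $D_y$ transversally at a general point $q$ of $D_y$. Take for $C$ a curve of $W_y$ through $q$. By Lemma (\ref{standard})(b), $\lambda$ is then nonzero on the tangent direction of $C'$ at $q$.

Choose a good point $z\neq q$ on $C'$. Let $h':S'\to X$ be the universal $\proj^1$-bundle over a component, containing $C'$, of the conics through $z$. Let $\sigma'$ be the section contracted to $z$ and $T'$ the relative tangent bundle. As $\dim S+\dim S'=n+1$, the fiber product $S\times_XS'$ contains a complete curve $\Theta$ through the point determined by $C$, $C'$ and $q$. Both $h$ and $h'$ are finite over $q$, so $\Theta$ maps onto a curve in $X$. Comparing on a fiber and on $\sigma'$ gives $2T'\equiv h'^*H+2\sigma'$. Hence $T'$ has positive degree on $\Theta$. But $\lambda\circ dh'$ is a nonzero homomorphism $T'|_\Theta\to\Ol_\Theta$, a contradiction.
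\end{proof}

\begin{proposition}\label{disj}
The divisors $E_i$, $i\in I$, are pairwise disjoint.
\end{proposition}

\begin{proof}
Suppose not, and label the indices $i,j$ of Proposition (\ref{meet}) by $0,1$. Thus
$$m_0=1,\qquad c_0=\ell_0+\ell_1,\qquad E_1\cdot c_0=0,\qquad E_1\cdot\ell_0=E_1\cdot V=1 .$$
By (\ref{sum}), $m_k=n-1$ for every $k\ne0$. In particular no $\ell_k$ is proportional to $V$.

\medskip
{\bf Step 1}\quad Blowing down.
\medskip

Put $J=I\setminus\{0\}$. The $E_k$, $k\in J$, are pairwise disjoint by Proposition (\ref{meet}). Each has a component negative on $\ell_k$: use the same proposition if $E_k$ meets $E_0$, and Lemma (\ref{vdiv})(c) if it does not. So Proposition (\ref{contract}) contracts them to smooth points by a morphism $\f:X\to Y$. The classes $c_0$ and $\ell_k$, $k\in J$, span $\cycl(X)$. Hence $Y$ has Picard number one. Being uniruled, it is Fano, and so simply connected.

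If $E_k\simeq\proj^{n-1}$ met the divisor $Q_0$, then $c_0$ would be proportional to $\ell_k$, whereas $E_k\cdot c_0\ge0>E_k\cdot\ell_k$. So $E_k\cdot c_0=0$ for $k\in J$. Every other prime divisor of $X$ has ample image in $Y$, and is therefore positive on $c_0$.

\medskip
{\bf Step 2}\quad The degree of $f$ is $e>1$.
\medskip

Taking $\gamma=\ell_1=V-2\ell_0$ in (\ref{rel}) gives $G_0\cdot\ell_1=2(1+G_1\cdot\ell_1)$. The divisor $E_0$ meets $E_1\simeq\proj^{n-1}$. It does not contain $E_1$, because each of its components meets $Q_0$. So $G_0\cdot\ell_1>0$, and $-1<G_1\cdot\ell_1<0$. Since $eG_1$ is an integral divisor, $e>1$.

\medskip
{\bf Step 3}\quad A vector field with $e$ values.
\medskip

Let $X^\circ$ be the complement of $x$ and of the sets $f(L_k)$, $k\ne0$, and put $U^\circ=f^{-1}(X^\circ)$. Formula (\ref{pull}) for $D=E_1$ shows that $A-L_0$ is trivial on $U^\circ$. By (\ref{can}), so is $K_{U/M}$. We obtain a homomorphism
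$$\xi:\ f^*\Omega_X\longrightarrow\Omega_{U/M}\longrightarrow\omega_{U/M}\simeq\Ol\qquad\text{on }U^\circ .$$
It assigns to each $u\in U^\circ$ a vector $\xi(u)\in T_{f(u)}X$, which for general $u$ is nonzero and tangent to the cubic $p(u)$.

Near a general point of $X$, the $e$ branches of $f^{-1}$ turn $\xi$ into $e$ vector fields, whose integral curves are the cubics of $M$. Different branches give different cubics, hence different fields. So $\xi$ is injective on $f^{-1}(y)$ for general $y$.

\medskip
{\bf Step 4}\quad Conclusion.
\medskip

A conic of class $c_0$ through $x$ is free, so it lies in a dominating family $W$, and $-K_X\cdot W=n$. Take $y$ general and $C\in W_y$ general. For $k\ne0$, the set $f(L_k)$ consists of a part of codimension at least two and, if $k\in J$, of the divisor $E_k$. Hence $C\subset X^\circ$.

The finite part of the Stein factorization of $\f\circ f$ has degree $e>1$. Since $Y$ is smooth and simply connected, purity shows that it is branched along a divisor, and $\f(C)$ meets this divisor. So some fiber of $f$ over $C$ has fewer than $e$ connected components.

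Let $U_C$ be the pull-back of $U$ to the normalization of $C$. Each of the $e$ points of $f^{-1}(y)$ lies on a curve in $U_C$ which surjects onto $C$. Therefore two of these points, say $u\neq u'$, lie on the same connected component of $U_C$. As $U_C$ is complete, the regular function $\lambda_C(\xi)$ is constant on that component. This means that
$$w=\xi(u)-\xi(u')\in\ker\lambda_C(y).$$
There are only finitely many pairs $u,u'$, so one pair serves for a dense set of $C\in W_y$, and then for general $C$. We have $w\ne0$ by Step 3 and $D_y\cdot W>0$ by Step 1. This contradicts Lemma (\ref{span}).
\end{proof}

\begin{remark}
Steps 2--4 and Lemma (\ref{span}) serve only to avoid \cite[Theorem 0.1 (3)]{Mi}. Granting that statement, as \cite{OP2} does, $Y$ is a quadric on which $c_0$ has degree one. A curve of class $c_1=2c_0-2\ell_1$ then maps to an irreducible curve of degree two with a double point at $\f(E_1)$, which is absurd.
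\end{remark}

\section{Proof of Theorem (\ref{main})}

By Proposition (\ref{surfaces}) we may assume $n\ge3$. The $E_i$ are pairwise disjoint by Proposition (\ref{disj}), so $G_i\cdot\ell_i=-1$ by Lemma (\ref{vdiv})(c). Proposition (\ref{contract}), with $J=I$, gives a blow-up $\f:X\to X'$ along disjoint smooth centers $T_i$, and an ample $H'$ with $\f^*H'=H+\sum E_i$. Since $V$ and the $\ell_i$ span $\cycl(X)$, the Picard number of $X'$ is one. A line of $(X',H')$ through a general point would have a strict transform of $H$-degree at most one. So $X'$ is not covered by lines, and (1) holds.

Taking $\gamma=V$ in (\ref{rel}) gives $\sum(G_i\cdot V)\ell_i=tV$ for some $t$. Intersecting with $\f^*H'$ shows that $t=0$. Intersecting with $H$ then gives $\sum G_i\cdot V=0$. All terms are nonnegative, so $E_i\cdot V=0$ for every $i$. Consequently $H'\cdot V'=3$, which proves (2), and $-K_{X'}\cdot V'=n+1$.

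Thus $X'$ is Fano and $-3K_{X'}=(n+1)H'$. Write $H'$ as $d$ times the ample generator of $\pic(X')$; then $d$ divides $3$. If $d=3$, Theorem (\ref{pn}) gives $(X',H')\simeq(\proj^n,\Ol(3))$.

If $d=1$, then $\pic(X')=\langle H'\rangle$ and $-K_{X'}=\frac{n+1}3H'$, so $X'\not\simeq\proj^n$. By Theorem (\ref{pn}), $X'$ has a dominating family of rational curves of $H'$-degree less than three, and these must be conics. The general one misses the centers, so its strict transform has class $\frac23V$. As $x$ is good, there are conics of this class through $x$. Their union has dimension $\frac23(n+1)-1$, and it has no curve in common with $Q_i$. Therefore
$$\dim T_i=n-1-m_i=\dim Q_i-1\le n-\tfrac23(n+1)<\tfrac{n+1}3 ,$$
which proves (3). \qed

\section{An example}

The distinction made for $n=2$ in Theorem (\ref{main}) is necessary.

\begin{example}\label{cubic}
Let $X\subset\proj^3$ be a smooth cubic surface and $H=\Ol_X(1)=-K_X$. It contains only $27$ lines. Its irreducible singular plane sections form a family $V$ of rational cubics. Two general points of $X$ span a general line of $\proj^3$, which lies in twelve tangent planes, each cutting an irreducible nodal curve. So $(X,H)$ is RCC with respect to $V$.

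Any $\f$ satisfying (1) of Theorem (\ref{main}) contracts six lines to points of $\proj^2$, and has $H'=\Ol(3)$. Each of these lines meets a general curve of $V$ once, so $H'\cdot V'=9$. Thus (2) fails for this $V$, a family which is missing from the list in \cite[Proposition 3.3]{OP2}.
\end{example}

\end{document}
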